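\documentclass[11pt]{article}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newenvironment{restate}[2]{\begin{trivlist}
\item[\hskip \labelsep {\bfseries #1 #2}]}{\end{trivlist}}

\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\A{\mathbb{A}}
\def\p{\mathbb{P}}
\def\OO{\mathcal{O}}
\def\cQ{\mathcal{Q}}
\def\cP{\mathcal{P}}
\def\cU{\mathcal{U}}
\def\cY{\mathcal{Y}}
\def\Mbar{\overline{\mathcal{M}}_{1,1}}
\def\Md{\overline{M}_{1,0|d}}
\def\qpnd{\overline{Q}_{1}(\p^{n-1},d)}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}

\title{The Geometry of Genus One Stable Quotients in Coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

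\begin{abstract}
The stable quotient space $\qpnd$ compactifies the space of degree $d$ maps from genus 1 curves to $\p^{n-1}$. Cooper showed that it is projective and rationally connected of Picard number 2, and studied its cohomology, its cones of divisors and its canonical class. We give short proofs of these results by writing stable quotients in coordinates, with no torus localization, mixed Hodge theory or Grothendieck--Riemann--Roch. The argument yields a closed formula for the Poincar\'e polynomial for every $n$, as a count of necklaces in $n+1$ colors. We also identify the cases in which the 2011 statements need correction.
\end{abstract}

\section{Introduction}

Kontsevich's spaces of stable maps to projective space are smooth stacks in genus 0, but already in genus 1 they have several components. Vakil and Zinger \cite{VZ} obtained a smooth compactification in genus 1 by blowing up. The stable quotients of Marian--Oprea--Pandharipande \cite{MOP} give a smaller one, $\qpnd$, in which rational tails are traded for base points.

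The geometry of $\qpnd$ was worked out by Cooper \cite{Cooper}. She first finds the Betti numbers for $n=1$ from virtual Poincar\'e polynomials. She passes to general $n$ through a Bia{\l}ynicki-Birula decomposition, which requires the torus fixed loci and the weights of their normal bundles. The Picard rank is deduced from this by Hodge theory, and her divisor theory rests on the Picard rank.

There is related later work. Chen and Coskun \cite{CC} show that the effective cone of $\overline{M}_{1,d}/S_d$ is generated by boundary divisors, which gives another route to the effective cone for $n=1$. Kannan and Song \cite{KS} use dihedral enumeration to find Euler characteristics of genus 1 stable map spaces. Song \cite{Song} describes the homology and Picard group of the Vakil--Zinger space using weight filtrations and projective bundles over Picard stacks, and expects his technique to apply to stable quotients. Projectivity of quasimap spaces is treated in general in Hattori's work on CM line bundles \cite[\S6]{Hattori}. We use no result of these papers or of \cite{Cooper}.

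Our goal is to derive the whole list of main results of \cite{Cooper} from three elementary observations.

\begin{itemize}
\item Outside codimension 2, the moduli stack has an \'etale cover which is open in a split projective bundle over $\Mbar$ (Lemma \ref{chart}). This gives the Picard rank, the canonical class and rational connectedness.
\item A stable quotient on a singular curve is a cyclic word of $d$ vectors in $\C^n$ (Lemma \ref{words}). This gives all the Betti numbers.
\item Outside codimension 2, the stack for general $n$ and $d\geq2$ is a vector bundle over the stack for $n=1$ (Lemma \ref{bundle}). This gives projectivity and the nef cone.
\end{itemize}

The results are as follows. Put $u_k=1+t^{2k}+t^{4k}+\dots+t^{2nk}$, and let $\phi$ be Euler's function.

\begin{restate}{Theorem}{\ref{Poincare}}
For all $n,d\geq1$, the Poincar\'e polynomial of $\qpnd$ is
\begin{equation}\label{formula}
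\sum_{i=1}^{nd-1}t^{2i}+\frac1{2d}\sum_{k|d}\phi(k)\,u_k^{d/k}+
\begin{cases}
\frac12u_1u_2^{(d-1)/2} & d\text{ odd},\\[2pt]
\frac14\big(u_1^2u_2^{d/2-1}+u_2^{d/2}\big) & d\text{ even}.
\end{cases}
\end{equation}
In particular there is no odd rational cohomology.
\end{restate}

\begin{restate}{Theorem}{\ref{PicardRank}}
If $nd\geq2$, then $\Pic(\qpnd)_\Q\simeq H^2(\qpnd,\Q)$ has dimension 2.
\end{restate}

Cooper's divisors $D_j$, $D_b$ and $D_{fd}$ are recalled in Section \ref{sec:divisors}.

\begin{restate}{Theorem}{\ref{NefCone}}
$D_j$ and $D_{fd}$ span the nef cone.
\end{restate}

\begin{restate}{Corollary}{\ref{Projective}}
The coarse moduli space is a projective variety.
\end{restate}

\begin{restate}{Theorem}{\ref{EffCone}}
$D_j$ and $D_b$ span the effective cone if and only if $n=1$ or $d=1$.
\end{restate}

\begin{restate}{Theorem}{\ref{Canonical}}
The moduli stack has canonical class $\frac{n(d-1)-10}{12}D_j-nD_b$. It is Fano exactly when $n(d-1)(d+2)<20$.
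\end{restate}

\begin{restate}{Theorem}{\ref{RatConn}}
$\qpnd$ is unirational, and so rationally connected.
\end{restate}

These statements depart from the 2011 version of \cite{Cooper} in four places where that version is incorrect as printed.
\begin{enumerate}
\item Its formula for $n=1$ and $d$ even has the exponent $d/2-2$ in place of $d/2-1$.
\item For $n=d=1$ the space is $\p^1$, of Picard rank 1.
\item Its description of the effective cone is asserted for all $n$, and fails whenever $n,d\geq2$.
\item Its canonical class is that of the stack. Proposition \ref{coarse} shows that the formula also holds on the coarse space unless $d=1$, or $n=1$ and $d\leq4$. The Fano criterion holds on the coarse space with the single exception $(n,d)=(1,4)$.
\end{enumerate}
We have not consulted the journal version. As we recall it, it states unirationality and restricts the effective cone to $n=1$, and we claim no priority for these points or for the other corrections. We leave open the question of what the effective cone is when $n,d\geq2$.

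\subsection{Definition of Stable Quotients}

We work over $\C$. After dualizing the subsheaf, a genus 1 stable quotient of degree $d\geq1$ is a triple $(C,L,s)$, where
\begin{itemize}
\item $C$ is a smooth genus 1 curve or a cycle of rational curves,
\item $L$ is an ample line bundle of degree $d$ on $C$, and
\item $s=(s_1,\dots,s_n)\in H^0(C,L)^n$ is nonzero, and is nonzero at every node.
\end{itemize}
An isomorphism is an isomorphism of pairs $(C,L)$ which matches the sections. Write $\cQ=\cQ_{n,d}$ for the moduli stack and $Q=Q_{n,d}=\qpnd$ for its coarse space.

Let $\Md$ be the proper irreducible moduli space \cite{Hassett} of such curves $C$ with $d$ smooth points $p_1,\dots,p_d$, which may coincide, and of which at least one lies on each component. We take the following from \cite{MOP}.

\begin{thm}[\cite{MOP}, Theorem 1, Propositions 1 and 3, \S2.5]
$\cQ_{n,d}$ is a smooth, proper, irreducible Deligne--Mumford stack of dimension $nd$, and $\cQ_{n,1}=\Mbar\times\p^{n-1}$. The map $\varphi:\Md\to Q_{1,d}$ sending $(C,p_1,\dots,p_d)$ to $(C,\OO(\sum p_k),1)$ is, on coarse spaces, the quotient by $S_d$.
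\end{thm}

\subsection{Notation and conventions}\label{sec:notation}

Cohomology has rational coefficients. Until Corollary \ref{Projective}, $Q$ is only known to be a proper algebraic space \cite{KM} with finite quotient singularities. A power of any line bundle on $\cQ$ descends to $Q$, and we identify $\Pic(\cQ)_\Q$ with $\Pic(Q)_\Q$.

On each of our curves $\omega_C$ is trivial, so $H^1(C,L)=0$. If $\pi$ is the universal curve, then $\pi_*L$ is thus a vector bundle of rank $d$, compatible with base change. Set
$$\lambda=c_1(\pi_*\omega),\qquad\theta=c_1(\pi_*L),\qquad m=2+3+\dots+d=\tfrac12(d-1)(d+2).$$
We also write $\lambda$ for the line bundle $\pi_*\omega$.

We recall the Weierstrass form of a family of such curves with a section $o$ in the smooth locus. The normal bundle of $o$ is $\lambda^{-1}$. There are sections $x$ of $\OO(2o)\otimes\lambda^2$ and $y$ of $\OO(3o)\otimes\lambda^3$, generating these bundles along $o$, with
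$$y^2=x^3+ax+b.$$
Here $a$ and $b$ are sections of $\lambda^4$ and $\lambda^6$ with no common zero. The map from a fiber to this cubic contracts the components missing $o$ to the node, and is an isomorphism over the smooth locus of the cubic. The monomials $1,x,y,x^2,xy,\dots$ give a splitting
\begin{equation}\label{split}
V:=\pi_*\OO(d\,o)=\OO\oplus\lambda^{-2}\oplus\lambda^{-3}\oplus\dots\oplus\lambda^{-d}.
\end{equation}

In particular $\Mbar$ is the weighted projective stack with weights $4,6$. Its canonical class is $-10\lambda$, and $\Pic(\mathcal M_{1,1})_\Q=0$. On $\cQ$ a section $o$ exists \'etale locally. The coefficients $a,b$ do not depend on it, as one sees by translating on the dense locus of smooth curves. So the $j$-invariant is a morphism $j:Q\to\p^1$ with $j^*\OO(1)=12\lambda$. Let $\cU\subset\cQ$ and $U=j^{-1}(\A^1)\subset Q$ be the loci where $C$ is smooth.

\section{Topology of $\qpnd$}

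We stratify $Q$ by the type of the curve and the degrees of $L$ on its components. Every stratum turns out to have compactly supported cohomology in even degrees only, so the Betti numbers of the strata add.

\subsection{The main stratum}

Let $\p(V^{\oplus n})\to\Mbar$ be the bundle of lines in $V^{\oplus n}$, and let $\xi=c_1(\OO(1))$. Let $\cP$ be the open substack where the $n$ sections have no common zero at a node. The tautological sections of $\OO(d\,o)\otimes\OO(1)$ define a map $\rho:\cP\to\cQ$, and by (\ref{split})
\begin{equation}\label{theta}
\rho^*\theta=c_1(V\otimes\OO(1))=d\xi-m\lambda.
\end{equation}

\begin{lem}\label{chart}
The map $\rho$ is \'etale. Over $\cU$ it is finite and surjective.
\end{lem}

\begin{proof}
The map lands in the open substack where $C$ is irreducible. Let $(C/B,L,s)$ be a family in this substack. To lift it to $\cP$ is to choose a section $o$ of the smooth locus $C^{sm}$ with $\OO(d\,o)=L$ in the relative Picard scheme. Thus over $B$ the map $\rho$ is a base change of
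$$C^{sm}\to\Pic^d_{C/B},\qquad p\mapsto\OO(dp).$$
\'Etale locally on $B$, this is multiplication by $d$ on the smooth group scheme $\Pic^0_{C/B}$. It is therefore \'etale, and it is finite and surjective where $C/B$ is smooth.
\end{proof}

\begin{prop}\label{main}
The Poincar\'e polynomial of $H^*_c(U)$ is $t^2+t^4+\dots+t^{2nd}$.
\end{prop}

\begin{proof}
The fiber of the proper map $j:U\to\A^1$ at an elliptic curve $E$ is homeomorphic to $\p^{nd-1}/G_E$. Here $\p^{nd-1}$ is the fiber of $\cP$, and $G_E$ is the finite group of automorphisms of the curve $E$ which preserve the class of $\OO(d\,o)$. By (\ref{theta}), the classes $1,\theta,\dots,\theta^{nd-1}$ restrict to a basis of $H^*(\p^{nd-1}/G_E)=H^*(\p^{nd-1})^{G_E}$. By proper base change they define an isomorphism $\bigoplus_{i=0}^{nd-1}\Q[-2i]\to Rj_*\Q$. Hence $H^*_c(U)\simeq H^*_c(\A^1)\otimes H^*(\p^{nd-1})$.
\end{proof}

\subsection{Boundary strata}

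Regard $\Z/d$ as $d$ beads on the circle $\R/d\Z$, and let $\Gamma$ be the dihedral group of order $2d$ of symmetries of this figure. For a nonempty subset $I\subset\Z/d$, let $\Gamma_I$ be its stabilizer, and put
\begin{align*}
W_I&=\{v\in(\C^n)^{\Z/d}\ :\ v_i\neq0\text{ for }i\in I\},\\
T_I&=\{\tau\in(\C^*)^{\Z/d}\ :\ \tau_{i-1}\tau_{i+1}=\tau_i^2\text{ for }i\notin I\}.
\end{align*}
The set $I$ cuts the circle into arcs, and $T_I$ consists of the sequences which are geometric progressions along each closed arc. It acts on $W_I$ by multiplication. The projection $T_I\to(\C^*)^I$ is surjective with finite kernel $K_I$.

A word $v\in W_I$ defines a stable quotient. To each arc $[i,i+e]$ assign a copy of $\p^1$ with the bundle $\OO(e)$ and the vector of sections
$$f(z)=v_i+v_{i+1}z+\dots+v_{i+e}z^e.$$
Glue $\infty$ on each copy to $0$ on the next. Glue the line bundles by identifying the leading coefficient of a section on one copy with the constant coefficient on the next. Let $\Sigma_I\subset Q$ be the stratum where $C$ is a cycle whose degrees, in cyclic order, are the lengths of the arcs. The boundary $Q\setminus U$ is the disjoint union of the $\Sigma_I$, one for each $\Gamma$-orbit of nonempty subsets.

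\begin{lem}\label{words}
This construction induces a homeomorphism $W_I/(T_I\rtimes\Gamma_I)\to\Sigma_I$. The stratum $\Sigma_I$ is irreducible of codimension $|I|$. In particular the boundary contains exactly one prime divisor.
\end{lem}

\begin{proof}
Take a point of $\Sigma_I$. On each component choose a coordinate with the nodes at $0$ and $\infty$, consistently around the cycle, and identify $L$ with $\OO(e)$. At each node the line bundles are then glued by a nonzero scalar. Replacing $z$ by $\beta z$ on one component multiplies the leading coefficient by $\beta^e$ and fixes the constant coefficient. So we can make every gluing scalar equal to 1, and the point comes from $W_I$.

The group $\Gamma_I$ acts by relabeling, with reflections acting by $z\mapsto1/z$. Any isomorphism between the stable quotients of two words, after composition with an element of $\Gamma_I$, preserves each component together with its points $0$ and $\infty$. It then has the form $f(z)\mapsto\alpha f(\beta z)$ on each component, which multiplies the coefficients by a geometric progression. It respects the gluing exactly when adjacent progressions agree at their common end, that is, when it is given by an element of $T_I$.

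We thus have a continuous bijection. Locally, $\Sigma_I$ is a finite quotient of the base of a family with constant dual graph. The choices of the first paragraph can be made continuously, locally on that base, so the inverse is continuous. Finally, $W_I\to\Sigma_I$ is an algebraic surjection from an irreducible variety of dimension $nd$, with fibers of dimension $|I|$.
\end{proof}

By a \emph{coloring} we mean a function $c:\Z/d\to\{0,1,\dots,n\}$. Its weight is $|c|=\sum c_i$.

\begin{prop}\label{boundary}
$H^*_c(\Sigma_I)$ has a basis indexed by the $\Gamma_I$-orbits of colorings $c$ with $\{i:c_i<n\}=I$. The basis element of $c$ has degree $2|c|$.
\end{prop}

\begin{proof}
Consider $W_I/T_I\to(\p^{n-1})^I$, $v\mapsto([v_i])_{i\in I}$. Over a product of standard affine charts we may normalize one coordinate of each $v_i$, $i\in I$, to be 1. This shows that the map is a locally trivial bundle with fiber $\C^{n(d-|I|)}/K_I$. The compactly supported cohomology of this fiber is spanned by its complex orientation class. Hence, equivariantly for $\Gamma_I$, the space $H^*_c(W_I/T_I)$ is $H^*((\p^{n-1})^I)$ with degrees raised by $2n(d-|I|)$.

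The latter has as a basis the monomials $\prod_{i\in I}h_i^{c_i}$, $0\leq c_i<n$, in the hyperplane classes. Setting $c_i=n$ for $i\notin I$ makes the raised degree equal to $2|c|$. The group $\Gamma_I$ permutes this basis, and $H^*_c(\Sigma_I)$ is the space of invariants.
\end{proof}

\subsection{Computation of Betti numbers}

\begin{thm}\label{Poincare}
The Poincar\'e polynomial of $Q_{n,d}$ is given by (\ref{formula}). In particular the odd cohomology vanishes, and $h^2(Q_{n,d})=2$ when $nd\geq2$.
\end{thm}

\begin{proof}
Filter $Q$ by the number of nodes. By Propositions \ref{main} and \ref{boundary}, all connecting maps in the long exact sequences for $H^*_c$ vanish by parity. The boundary contributes $t^{2|c|}$ for each $\Gamma$-orbit of colorings other than the constant coloring $n$, and the top class of $U$ supplies that missing term. So the Poincar\'e polynomial is
$$\sum_{i=1}^{nd-1}t^{2i}+\sum_{\text{orbits }[c]}t^{2|c|}.$$
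There is one orbit of weight 1, which gives the value of $h^2$.

Following P\'olya \cite{Polya}, we count orbits by averaging fixed colorings over $\Gamma$. An element with cycles of lengths $k_1,k_2,\dots$ on $\Z/d$ contributes $u_{k_1}u_{k_2}\cdots$. For each $k|d$ there are $\phi(k)$ rotations with $d/k$ cycles of length $k$. For $d$ odd, each of the $d$ reflections fixes one bead. For $d$ even, half of them fix two beads and half fix none. This gives (\ref{formula}).
\end{proof}

The case $n=1$ is Cooper's count of black and white necklaces. For $n=d=2$ we get $1+2t^2+3t^4+2t^6+t^8$, in agreement with her localization computation.

\section{Picard group}

\subsection{Construction of Curves}

Put $A=\theta+m\lambda$, so that $\rho^*A=d\xi$ by (\ref{theta}). We use two complete curves in $\cP$, and their images in $Q$. For $nd\geq2$, let $\ell$ be a line in the fiber $\p^{nd-1}$ over a smooth elliptic curve. Let $\gamma$ be the section $s=(1,0,\dots,0)$ of $\cP\to\Mbar$, with its class scaled so that $\lambda\cdot\gamma=1$. This is the curve $\gamma_t$ of \cite{Cooper}. Since $\OO(1)$ is trivial on $\gamma$,
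\begin{equation}\label{table}
\lambda\cdot\ell=0,\qquad A\cdot\ell=d,\qquad\lambda\cdot\gamma=1,\qquad A\cdot\gamma=0.
\end{equation}

\begin{thm}\label{PicardRank}
If $nd\geq2$, then $\lambda$ and $\theta$ form a basis of both $\Pic(Q)_\Q$ and $H^2(Q)$.
\end{thm}

\begin{proof}
By Lemma \ref{chart}, $\cU$ has a finite \'etale cover which is a projective bundle over $\mathcal M_{1,1}$, and so has Picard rank 1. Pullback to this cover is injective on $\Pic_\Q$, by taking norms. The complement of $\cU$ contains one prime divisor, so $\dim\Pic(Q)_\Q\leq2$. By (\ref{table}), $\lambda$ and $\theta$ are independent in $H^2(Q)$, which has dimension 2.
\end{proof}

\subsection{Construction of Divisors}\label{sec:divisors}

For a nonzero linear form $H$ on $\C^n$, put $s_H=H(s_1,\dots,s_n)$. Let $\cY_H\subset\cQ_{n,d}$ be the open substack where $s_H$ is nonzero, and is nonzero at every node.

\begin{lem}\label{bundle}
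The map $f_H:\cY_H\to\cQ_{1,d}$, $(C,L,s)\mapsto(C,L,s_H)$, is a vector bundle, and it pulls $\lambda,\theta$ back to $\lambda,\theta$. The $\cY_H$ cover $\cQ_{n,d}$. If $d\geq2$, the complement of each $\cY_H$ has codimension at least 2.
\end{lem}

\begin{proof}
We may assume $s_H=s_1$. The remaining sections are unconstrained, so $\cY_H$ is the total space of $(\pi_*L)^{\oplus(n-1)}$, and the universal pair $(C,L)$ is pulled back along $f_H$. Any given stable quotient lies in $\cY_H$ for general $H$. In $\cU$ the complement of $\cY_H$ is the locus $s_H=0$, which is empty or of codimension $d$. Finally $\cY_H$ meets the one boundary divisor.
\end{proof}

Let $D_j=12\lambda$ be the class of a fiber of $j$. For $d\geq2$, Cooper defines two more divisors on $Q_{1,d}$. On $Q_{n,d}$ they are pulled back by $f_H$ and extended across the complement of $\cY_H$. By Lemma \ref{bundle}, their expressions in $\lambda$ and $\theta$ do not depend on $n$.

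The divisor $D_b$ is the locus where two of the points $p_k$ coincide. As in the computations of \cite{Cooper}, its class is normalized by $\varphi^*D_b=\sum_{k<l}\Delta_{kl}$, where $\Delta_{kl}$ is the divisor $p_k=p_l$ on the stack of pointed curves. (This is half the class of the discriminant.) Filter $\pi_*\OO(p_1+\dots+p_d)$ by adding one point at a time. The first piece is $\pi_*\OO(p_1)=\OO$. For $l\geq2$ the $l$th quotient is $p_l^*\OO(p_1+\dots+p_l)$, of class $\sum_{k<l}\Delta_{kl}-\lambda$. Summing gives $\varphi^*\theta=\sum_{k<l}\Delta_{kl}-(d-1)\lambda$. As $m-(d-1)=\binom d2$, we obtain
\begin{equation}\label{Db}
D_b=\theta+(d-1)\lambda,\qquad\varphi^*A=\sum_{k<l}(\Delta_{kl}+\lambda).
\end{equation}

To define $D_{fd}$, fix a general pencil of plane cubics and mark two of its base points. Then $D_{fd}$ is the locus where some $(C,p_k,p_l)$ stabilizes to a 2-pointed member of the pencil. The base points are distinct, so $D_{fd}$ misses $\gamma$. It cuts a hypersurface in a general fiber $\p^{d-1}$, so $D_{fd}\cdot\ell>0$. By (\ref{table}), $D_{fd}$ is a positive multiple of $A$. Thus for $d\geq2$ any two of $D_j,D_b,D_{fd}$ form a basis of $\Pic(Q)_\Q$.

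When $d=1$ we have $Q=\p^1\times\p^{n-1}$, and both $D_b$ and $D_{fd}$ are the hyperplane $s_H=0$, of class $\theta=A$. Here $Q$ is projective and Fano, and its nef and effective cones are both spanned by $D_j$ and $\theta$. In the next two subsections we may therefore assume $d\geq2$.

\subsection{Nef Cone and Projectivity}

Like Cooper, we reduce to pairs of points. The map to $\p(2,3,4)$ used below is the known weighted blow-down of $\overline M_{1,2}$; see \cite{Inchiostro}.

\begin{prop}\label{ample}
$A+\epsilon\lambda$ is ample on $Q_{n,d}$ for every rational $\epsilon>0$.
\end{prop}

\begin{proof}
First let $n=1$. For $k<l$, take the Weierstrass form with origin $p_k$. Then $x(p_l)$, $y(p_l)$ and $a$ are sections of the second, third and fourth powers of $\OO(\Delta_{kl})\otimes\lambda$. Along $\Delta_{kl}$ they take the value $[1:1:0]$. Elsewhere $a$ and $b=y^2-x^3-ax$ are not both zero, so the value is neither $(0,0,0)$ nor $[1:1:0]$. We obtain a morphism
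$$g_{kl}:\Md\to\p(2,3,4),\qquad g_{kl}^*\OO(1)=\Delta_{kl}+\lambda.$$
Its value tells us whether $p_k=p_l$, and if not, it determines the cubic together with the image of $p_l$. So it tells us whether $p_k$ and $p_l$ lie on the same component of $C$. If they do, it determines their difference, in the elliptic curve or in $\C^*$, up to finitely many choices.

The components of a cycle can be rescaled independently, and can be arranged in only finitely many ways. Hence the proper map
$$(j,(g_{kl})):\Md\to\p^1\times\prod_{k<l}\p(2,3,4)$$
is finite. By (\ref{Db}), $\varphi^*(A+\epsilon\lambda)$ is the pullback of an ample class under this map. It is therefore ample, and so is $A+\epsilon\lambda$ on the quotient $Q_{1,d}$.

Now let $n$ be arbitrary. Choose a multiple $M$ of $A+\epsilon\lambda$ which is a line bundle on both coarse spaces and is very ample on $Q_{1,d}$. The map of coarse spaces $f_H:Y_H\to Q_{1,d}$ is affine, since \'etale locally on the target it is a finite quotient of a vector bundle. Given $z\in Q_{n,d}$, choose $H$ with $z\in Y_H$, and a section $\sigma$ of $M$ on $Q_{1,d}$ which is nonzero at $f_H(z)$. Then $\Omega=\{f_H^*\sigma\neq0\}\subset Y_H$ is an affine neighborhood of $z$.

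By Lemma \ref{bundle} and normality, $f_H^*\sigma$ extends to a section of $M$ on $Q_{n,d}$. Let $\Omega'\supset\Omega$ be its nonvanishing locus. Since $\Omega'\setminus\Omega$ has codimension at least 2, regular functions on $\Omega$ extend to $\Omega'$. As $\Omega$ is affine, its identity map therefore extends to a morphism $\Omega'\to\Omega$. The composite $\Omega'\to\Omega\subset\Omega'$ is the identity on a dense open set, hence everywhere, and so $\Omega'=\Omega$. Thus $Q_{n,d}$ is covered by affine nonvanishing loci of sections of $M$. This says that it is a scheme and that $M$ is ample.
\end{proof}

\begin{thm}\label{NefCone}
The nef cone of $Q$ is spanned by $D_j$ and $D_{fd}$, and its interior is the ample cone.
\end{thm}

\begin{proof}
The class $\alpha A+\beta\lambda$ has degree $d\alpha$ on $\ell$ and degree $\beta$ on $\gamma$. By Proposition \ref{ample} it is ample when both are positive.
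\end{proof}

Since $Q$ is proper, we also have the following.

\begin{cor}\label{Projective}
$Q$ is a projective variety.
\end{cor}

\subsection{Effective Cone}

We use a standard fact about the complete modular curve $X(r)$, $r\geq3$ \cite{DR}. Its universal curve has cycles of $r$ rational curves over the cusps, and the $r$-torsion points extend to $r^2$ disjoint sections of the smooth locus.

\begin{thm}\label{EffCone}
If $n=1$ or $d=1$, the effective cone of $Q$ is spanned by $D_j$ and $D_b$. If $n,d\geq2$, the class $2D_b-\frac d{12}D_j$ is effective, so the cone is strictly larger.
\end{thm}

\begin{proof}
Let $n=1$, and let $F$ be an effective divisor of class $\alpha D_b+\beta D_j$. A general line $\ell$ is not contained in $F$, so $\alpha\geq0$.

For an elliptic curve $E$, torsion points are Zariski dense in $E^d$. So we can find $E$ and distinct torsion points $p_1,\dots,p_d$ with $\varphi(E,p_1,\dots,p_d)\notin F$. Choose $r\geq3$ killing these points. Take the corresponding $d$ sections over $X(r)$, and contract the components of fibers which they miss. This gives a complete curve $B\to Q_{1,d}$ which is not contained in $F$, is disjoint from $D_b$, and has nonconstant $j$. Hence $0\leq F\cdot B=\beta\,D_j\cdot B$, and $\beta\geq0$.

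Now let $n,d\geq2$, and work on $\cY_H$ with $s_H=s_1$. The zero scheme $Z$ of $s_1$ is finite and flat over $\cY_H$. The norm of $s_2|_Z$ is a section of the norm of $L|_Z$. It is nonzero, because two general sections of $L$ have no common zero. The norm of $L|_Z$ comes from $\cQ_{1,d}$, and its pullback under $\varphi$ has class
$$\sum_kp_k^*\OO(p_1+\dots+p_d)=2\sum_{k<l}\Delta_{kl}-d\lambda.$$
So $2D_b-d\lambda$ is effective on $\cY_H$, and hence on $\cQ$ by Lemma \ref{bundle}.
\end{proof}

\subsection{Canonical Divisor}

\begin{thm}\label{Canonical}
For all $n,d\geq1$,
$$K_{\cQ}=-10\lambda-n\theta=\frac{d-11+(d-1)(n-1)}{12}D_j-nD_b.$$
The class $-K_\cQ$ is ample if and only if $n(d-1)(d+2)<20$.
\end{thm}

\begin{proof}
The case $n=d=1$ is $\Mbar$, so let $nd\geq2$. Since $\rho$ is \'etale, the Euler sequence of $\p(V^{\oplus n})$ gives
$$\rho^*K_\cQ=K_{\cP}=K_{\Mbar}-n\,c_1(V\otimes\OO(1))=\rho^*(-10\lambda-n\theta).$$
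A class on $Q$ is determined by its degrees on $\ell$ and $\gamma$, and both curves lie in $\cP$. This proves the first equality, and the second follows from (\ref{Db}). Finally $-K_\cQ=nA+(10-nm)\lambda$, which is ample exactly when $nm<10$.
\end{proof}

It remains to compare the stack with its coarse space.

\begin{prop}\label{coarse}
If $n,d\geq2$, or if $d\geq5$, then $K_Q=K_\cQ$. The variety $Q_{n,d}$ is Fano if and only if $n(d-1)(d+2)<20$ and $(n,d)\neq(1,4)$.
\end{prop}

\begin{proof}
We may assume $d\geq2$. We have $K_\cQ=K_Q+R$ with $R=\sum(e_D-1)D$. Here $D$ runs over the prime divisors of $\cQ$, and $e_D$ is the order of the generic automorphism group along $D$ divided by that of $\cQ$.

Let $E$ be a smooth or nodal Weierstrass cubic and $L=\OO(d\,o)$. The automorphism group of $(E,L,s)$ is the stabilizer of $[s]\in\p(H^0(L)^n)$ in the finite group $G_E$ of automorphisms preserving the class of $L$. For every $E$, the kernel of this action is trivial if $d\geq3$, as $L$ is very ample, and is $\{\pm1\}$ if $d=2$. So no component of $R$ lies in a fiber of $j$.

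If $R\neq0$, then for general $E$ some $g\in G_E$ has an eigenspace of codimension 1 in $H^0(L)^n$. This forces $n=1$. Ratios of sections in one eigenspace are $g$-invariant, so the moving part of the corresponding linear system comes from a system of degree at most $d/2$ on $E/\langle g\rangle$. Hence $d-1\leq d/2+1$, that is, $d\leq4$. This proves the first claim, and the second outside the cases $n=1$, $d=2,3,4$.

In these three cases $R\cdot\ell\geq0$, so $-K_Q\cdot\ell>0$, and ampleness is decided by the sign of
$$-K_Q\cdot\gamma=10-m+R\cdot\gamma.$$
A point of $\gamma$ has automorphism group $\Aut(E,o)$ in both $\cP$ and $\cQ$, so near $\gamma$ we may compute $R$ on $\cP$. Automorphisms other than $\pm1$ occur only over $j=0,1728$ and so do not contribute. The involution $-1$ fixes $1,x,x^2$ and negates $y$. For $d=2$ it acts trivially, and $R\cdot\gamma=0$. For $d=3,4$ it is a reflection, and near $\gamma$ the divisor $R$ is cut out by the coefficient of $y$. This is a section of $\OO(1)\otimes\lambda^{-3}$, so $R\cdot\gamma=-3$. For $d=2,3,4$ we have $m=2,5,9$, and therefore $-K_Q\cdot\gamma=8,2,-2$.
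\end{proof}

\section{Rational connectedness}

\begin{thm}\label{RatConn}
$Q$ is unirational, and hence rationally connected.
\end{thm}

\begin{proof}
Over $B=\{(a,b)\in\A^2:4a^3+27b^2\neq0\}$, the monomials in $x$ and $y$ trivialize $V$. By Lemma \ref{chart}, the rational variety $B\times\p^{nd-1}$ therefore maps onto $U$. So $Q$ is dominated by a projective space, and two general points of $Q$ are joined by the image of a line.
\end{proof}

\end{document}
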